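# The fractional $p$-Laplacian on arbitrary Riemannian manifolds: the local limit and a sharp threshold at $p=2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Kim and Lee gave three equivalent definitions of the fractional $p$-Laplacian on hyperbolic space. For $p\ge2$ they proved its convergence to the $p$-Laplacian at non-critical points as $s\to1$. We prove both results on every Riemannian manifold and for every $p>1$, and we identify the first correction term. We then determine when the convergence holds on the whole energy space $W^{1,p}$. For $p\ge 2$ it holds in the dual norm on every manifold, as does the heat-kernel Bourgain–Brezis–Mironescu formula. No completeness or curvature assumption is needed. For $1<p<2$ both statements fail on a complete manifold of finite volume, although Mosco convergence holds on all complete manifolds.

## 1. Introduction

Throughout, $M$ is a smooth connected Riemannian manifold without boundary, of dimension $n\ge2$, **not necessarily complete**. We write $dx$ for its volume measure, $h_t(x,y)$ for the minimal heat kernel of $\Delta$, and $P_t$ for the heat semigroup. For $1<p<\infty$ and $0<s<1$ put $\Phi(r)=|r|^{p-2}r$ and
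$$
\kappa=\frac{2^p\,\Gamma(\frac{p+1}2)}{\sqrt\pi},\qquad b(s)=\frac{s\,2^{(p-2)(1-s)}}{\Gamma(2-s)},\qquad c_s=\frac{p(1-s)}{\kappa}\,b(s).
$$
Note that $b(1)=1$, and that $\kappa$ is the $p$-th absolute moment of a centred Gaussian of variance $2$. The fractional $p$-Laplacian is
$$
L_su(x)=\lim_{\delta\downarrow0}\int_{d(x,y)>\delta}\Phi(u(x)-u(y))K_s(x,y)\,dy,\qquad K_s(x,y)=c_s\int_0^\infty h_t(x,y)\frac{dt}{t^{1+sp/2}}.
$$
Our $c_s$ is the constant $C_2$ of [KKL], and on $\mathbb H^n$ this is their operator.

Let $W^{1,p}=\{u\in L^p(M):\nabla u\in L^p\}$. For $u\in L^p$ define
$$
Q_t(u)=t^{-p/2}\iint|u(x)-u(y)|^ph_t(x,y)\,dx\,dy,\qquad E_s(u)=\frac12\iint|u(x)-u(y)|^pK_s(x,y)\,dx\,dy.
$$
Set $E_1(u)=\|\nabla u\|_p^p$ on $W^{1,p}$ and $E_1=\infty$ elsewhere. The weak forms of the operators are
$$
\langle L_su,\varphi\rangle=\frac12\iint\Phi(u(x)-u(y))(\varphi(x)-\varphi(y))K_s\,dx\,dy,\qquad \langle-\Delta_pu,\varphi\rangle=\int|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi .
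$$

### Previously known results

*Pointwise theory.* On $\mathbb R^n$, the semigroup and extension representations are due to del Teso, Gómez-Castro and Vázquez, who also proposed the semigroup formula as a definition on manifolds [TGV, §8.2]. For the Euclidean limit $s\to1$, see [IN, BS].

On $\mathbb H^n$, Kim, Kim and Lee [KKL, Theorems 1.3–1.5] proved the representations for bounded $C^2$ functions. They proved $L_su(x)\to-\Delta_pu(x)$ when $p\ge2$ and $\nabla u(x)\ne0$. Their proofs use the explicit hyperbolic heat kernel. Betancor and Rodríguez-Mesa [BR] recently treated $s\to0$, again on $\mathbb H^n$. On more general manifolds, the representation and pointwise limit theorems I know of concern $p=2$; see [BGS, CG, CFS, TYY, CH].

*Energies.* The heat-kernel version of the Bourgain–Brezis–Mironescu formula [BBM] is
$$
\lim_{t\downarrow0}Q_t(u)=\kappa E_1(u)\qquad\text{for all }u\in L^p. \tag{1}
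$$
Alonso Ruiz and Baudoin [AB] studied it on compact manifolds. Brena, Pasqualetto and Pinamonti [BPP, Theorem 1.1] proved it for all $p>1$ on $\mathrm{RCD}(K,N)$ spaces with $N<\infty$. In particular it holds on complete manifolds with Ricci curvature bounded below. For $p=2$ on stochastically complete manifolds it follows from the spectral theorem.

### New results

Let $u:M\to\mathbb R$ be Borel and let $x\in M$. We assume a second-order expansion at the single point $x$, with $H$ symmetric:
$$
u(\exp_xv)=u(x)+a\cdot v+\tfrac12Hv\cdot v+o(|v|^2). \tag{2}
$$
We also assume that for some $s_0\in(0,1)$,
$$
\int_1^\infty P_t(|u|^{p-1})(x)\,\frac{dt}{t^{1+s_0p/2}}<\infty. \tag{3}
$$
Bounded functions satisfy (3) for every $s_0$. By Lemma 1(a) below, (3) says exactly that the integral defining $L_{s_0}u(x)$ converges absolutely away from $x$.

If $a\neq0$, then $\Delta_pu(x)=|a|^{p-2}\big(\operatorname{tr}H+(p-2)Ha\cdot a/|a|^2\big)$. If $a=0$, then $\Delta_pu(x)$ is $0$ for $p>2$ and $\operatorname{tr}H$ for $p=2$. Put $f=\Phi(u(x)-u(\cdot))$ and
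$$
U(\cdot,z)=\frac{z^{sp}}{2^{sp}\Gamma(sp/2)}\int_0^\infty P_tf\;e^{-z^2/4t}\frac{dt}{t^{1+sp/2}},\qquad d_s=2^{sp}\Gamma(sp/2)\,c_s .
$$
This is the Stinga–Torrea extension [ST]. For bounded continuous $f$, integration by parts in $t$ shows that $\Delta U+\frac{1-sp}{z}U_z+U_{zz}=0$, and $U(\cdot,0^+)=f$.

**Theorem A (pointwise theory).** *Let $M$ be arbitrary, let $p>1$, and assume (2) and (3).*

1. *Let $s_0\le s<1$. If $p\le\frac2{2-s}$, assume $a\ne0$. Then $L_su(x)$ exists and*
$$
L_su(x)=c_s\int_0^\infty P_tf(x)\frac{dt}{t^{1+sp/2}}=d_s\lim_{z\downarrow0}\frac{U(x,z)}{z^{sp}}=\frac{d_s}{sp}\lim_{z\downarrow0}z^{1-sp}U_z(x,z).
$$
2. *If $p\ge2$ or $a\ne0$, then $\lim_{s\uparrow1}L_su(x)=-\Delta_pu(x)$. For bounded $u\in C^2(M)$, the convergence is locally uniform on $M$ if $p\ge2$, and on $\{\nabla u\ne0\}$ if $p<2$.*
3. *Suppose in addition that the remainder in (2) is $O(|v|^{2+\alpha})$ for some $\alpha>0$. Then $s\mapsto L_su(x)$ extends holomorphically across $s=1$, and*
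$$
L_su(x)=-\Delta_pu(x)+(1-s)\Big[b'(1)\Delta_pu(x)+\frac p\kappa\int_0^\infty R(t)\frac{dt}{t^{1+p/2}}\Big]+O((1-s)^2),
$$
*where $R(t)=P_tf(x)+\frac\kappa2\Delta_pu(x)\,t^{p/2}\mathbf 1_{\{t<1\}}$. The rate $1-s$ cannot be improved in general.*
4. *The gradient conditions cannot be dropped. If $a=0$, $H$ is positive definite, $s_0\le s<1$ and $p\le\frac2{2-s}$, then $L_su(x)=-\infty$.*

Theorem A contains the three main theorems of [KKL]. Even on $\mathbb H^n$ it extends their limit theorem to $1<p<2$, to critical points when $p\ge2$, and to unbounded functions, and it gives the rate.

The next theorem removes all pointwise regularity. Local heat kernel asymptotics do not suffice for it, since they are not uniform at infinity.

**Theorem B (energy space, $p\ge2$).** *Let $M$ be arbitrary and let $p\ge2$.*

1. *For $u\in W^{1,p}$ and $t>0$, with $w=|\nabla u|^{p/2}$,*
$$
Q_t(u)^{1/p}\le\sqrt{2(p-1)}\,\|\nabla u\|_p, \tag{4}
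$$
$$
Q_t(u)^{1/p}\le\kappa^{1/p}\|\nabla u\|_p+\sqrt{2(p-1)}\,\big(2\langle w-P_tw,w\rangle_{L^2}\big)^{1/p}. \tag{5}
$$
2. *Formula (1) holds, and $\lim_{s\uparrow1}E_s(u)=E_1(u)$ for every $u\in L^p$.*
3. *For every $u\in W^{1,p}$, $L_su\to-\Delta_pu$ in the norm of $(W^{1,p})^*$ as $s\uparrow1$.*

*Part 3 also holds for $1<p<2$ if $M$ is complete with Ricci curvature bounded below.*

**Theorem C (the threshold is sharp).** *For every $n\ge2$ there are a smooth complete metric of finite volume on $\mathbb R^n$ and a bounded smooth function $u$ such that, for all $p\in(1,2)$ and $s\in(0,1)$,*
$$
u\in W^{1,p},\qquad \lim_{t\downarrow0}Q_t(u)=\infty,\qquad E_s(u)=\infty .
$$
*Moreover, the distribution $L_su$ does not extend to a bounded functional on $W^{1,p}$.*

Thus, for $1<p<\infty$, **formula (1) holds on all Riemannian manifolds if and only if $p\ge2$**. The same is true of the convergence $L_s\to-\Delta_p$ on $W^{1,p}$. Variational convergence survives below the threshold.

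**Theorem D (convergence of solutions).** *Let $p>1$, and if $p<2$ assume that $M$ is complete. Then $E_s\to E_1$ in the sense of Mosco in $L^p$. For $g\in L^{p/(p-1)}$, the variational solutions of $L_su_s+\Phi(u_s)=g$ converge in $L^p$ to the variational solution of $-\Delta_pu_1+\Phi(u_1)=g$, and $E_s(u_s)\to E_1(u_1)$.*

To my knowledge, these theorems are new in this generality for $p\neq2$. The proof of Theorem B uses the forward–backward martingale decomposition of Lyons and Zheng [LZ]. Its use to bound displacement moments follows Naor, Peres, Schramm and Sheffield [NPSS]. Freezing the martingale's integrand then produces the exact constant $\kappa$.

## 2. The heat kernel near a compact set

We use the following standard facts [G]. The kernel $h_t$ is positive and symmetric, $\int h_t(x,y)\,dy\le1$, and $h_t(\cdot,y)\to\delta_y$ as $t\downarrow0$. The Dirichlet kernels $h_t^\Omega$ increase to $h_t$ as $\Omega$ exhausts $M$.

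Let $G_t(v)=(4\pi t)^{-n/2}e^{-|v|^2/4t}$. Let $J_x(v)=1+O(|v|^2)$ be the volume density in normal coordinates at $x$. On a closed manifold we have the Minakshisundaram–Pleijel expansion [BGV, Chapter 2]: for each $N$ there is $k$ such that
$$
h_t(x,\exp_xv)=G_t(v)\sum_{j=0}^kt^j\theta_j(x,v)+O(t^N),\qquad \theta_0=J_x^{-1/2}, \tag{6}
$$
uniformly in $x$, small $|v|$ and $t\le1$, with smooth coefficients $\theta_j$.

The next lemma is a form of Kac's principle of not feeling the boundary.

**Lemma 1.** *Let $D\subset M$ be compact. There is $r_0>0$ such that, for $0<r\le r_0$ and $N\in\mathbb N$, the following hold uniformly for $x\in D$ and $0<t\le1$:*

(a) $\displaystyle h_t(x,y)\le Ct^N\int_2^3h_\tau(x,y)\,d\tau$ *whenever* $d(x,y)\ge r$;

(b) $h_t(x,\exp_xv)J_x(v)=G_t(v)+O\big((t+|v|^2)G_t(v)+t^N\big)$ *for* $|v|\le r_0$.

*Proof.* Choose a relatively compact domain $\Omega\supset D$. It is isometric to an open subset of a closed manifold $M'$: double a larger smooth compact domain and extend the metric. Take $r_0$ so small that the balls $B(x,2r_0)$, $x\in D$, are normal balls in $\Omega$ and that (6) holds on $M'$ for $|v|\le r_0$.

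Suppose that $\psi\ge0$ solves the heat equation on $(0,\infty)\times B(x,r)$ and that $\psi(t,\cdot)\to0$ in $L^1_{\rm loc}$ as $t\downarrow0$. Its extension by zero to $t\le0$ is a distributional solution, hence a smooth one. Taylor's formula at $t=0$ and interior estimates for $\partial_t^N\psi$ give
$$
\psi(t,x)\le Ct^N\|\psi\|_{L^1((0,3/2)\times B(x,r/2))},\qquad 0<t\le1, \tag{7}
$$
with $C$ independent of $\psi$ and of $x\in D$.

For (a), take $\psi=h_t(\cdot,y)$. Apply the local parabolic Harnack inequality [Mo] to the extended solution. It bounds $\psi$ on $(0,3/2)\times B(x,r/2)$ by $C\psi(\tau,x)$ for every $\tau\in[2,3]$. Now use (7).

For (b), take $\psi=h_t(\cdot,y)-h_t^\Omega(\cdot,y)$ with $y\in\Omega$. This function is nonnegative, has integral at most $1$, and tends to zero against test functions in $\Omega$. So (7) gives $h_t(x,y)-h_t^\Omega(x,y)=O(t^N)$. The same holds for the heat kernel of $M'$, and (6) on $M'$ gives (b). ∎

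## 3. Proof of Theorem A

Call the case "$p\ge2$ or $a\ne0$" *regular*. Fix $r\le r_0$ so small that
$$
\eta(\rho)=\sup_{0<|v|\le\rho}|v|^{-2}\,\big|u(\exp_xv)-u(x)-a\cdot v-\tfrac12Hv\cdot v\big|
$$
is bounded on $(0,r]$. By (2), $\eta(0^+)=0$.

**Step 1: spherical means.** For $0<\rho\le r$ and $\omega\in\mathbb S^{n-1}$ write $u(\exp_x\rho\omega)-u(x)=\rho(A+B)$, where
$$
A=a\cdot\omega,\qquad B=\tfrac\rho2H\omega\cdot\omega+O(\rho\,\eta(\rho)).
$$
Since $\Phi$ is odd,
$$
S(\rho):=\int_{\mathbb S^{n-1}}f(\exp_x\rho\omega)\,d\omega=-\rho^{p-1}\int_{\mathbb S^{n-1}}\big(\Phi(A+B)-\Phi(A)\big)\,d\omega .
$$
Let $T=|\Phi(A+B)-\Phi(A)-\Phi'(A)B|$. If $p\ge2$, then $\Phi'$ is locally $\gamma$-Hölder for some $\gamma\in(0,1]$, so $T\le C|B|^{1+\gamma}$.

If $p<2$, put $\gamma=(p-1)/2$. For $A\ne0$ we have
$$
T\le C|A|^{p-2-\gamma}|B|^{1+\gamma}.
$$
Indeed, if $|B|\le|A|/2$, this follows from the Taylor bound $T\le C|A|^{p-3}B^2$. Otherwise it follows from $T\le C(|B|^{p-1}+|A|^{p-2}|B|)$. Since $p-2-\gamma>-1$, the functions $|a\cdot\omega|^{p-2-\gamma}$ and $|a\cdot\omega|^{p-2}$ are integrable on the sphere when $a\neq0$.

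In the regular case we therefore obtain
$$
S(\rho)=-\frac{\rho^p}2\int_{\mathbb S^{n-1}}\Phi'(a\cdot\omega)\,H\omega\cdot\omega\,d\omega+O\big(\rho^p(\eta(\rho)+\rho^\gamma)\big). \tag{8}
$$
In the remaining case $A=0$, so $S(\rho)=O(\rho^{2p-2})$. Thus $S(\rho)=O(\rho^\nu)$, where $\nu=p$ in the regular case and $\nu=2p-2<p$ otherwise. Under the hypothesis of part 1, $\nu>sp$.

**Step 2: the representations.** For $0\le\delta<r$ let
$$
F_\delta(t)=\int_{d(x,y)>\delta}f(y)h_t(x,y)\,dy,
$$
so that $F_0(t)=P_tf(x)$. By (3), $\int_2^3P_\tau|f|(x)\,d\tau<\infty$. Hence, by Lemma 1(a), the region $d(x,y)\ge r$ contributes $O(t^N)$ for every $N$. Inside the ball, $|f(\exp_xv)|\le C|v|^{p-1}$. Lemma 1(b) therefore gives, uniformly in $\delta$,
$$
F_\delta(t)=\int_\delta^rS(\rho)\,G_t(\rho)\,\rho^{n-1}d\rho+O(t^{(p+1)/2}),\qquad t\le1. \tag{9}
$$
Consequently $|F_\delta(t)|\le Ct^{\nu/2}$ for $t\le1$, while $|F_\delta(t)|\le P_t|f|(x)$ for $t\ge1$. This majorant is integrable against $t^{-1-sp/2}dt$.

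For $\delta>0$, Lemma 1(a) and (3) justify Fubini's theorem:
$$
\int_{d(x,y)>\delta}f(y)K_s(x,y)\,dy=c_s\int_0^\infty F_\delta(t)\frac{dt}{t^{1+sp/2}}.
$$
Dominated convergence as $\delta\downarrow0$ proves the first identity of part 1.

The quantities $d_sz^{-sp}U(x,z)$ and $\frac{d_s}{sp}z^{1-sp}U_z(x,z)$ are obtained from $c_s\int_0^\infty F_0(t)t^{-1-sp/2}dt$ by inserting the respective factors
$$
e^{-z^2/4t}\qquad\text{and}\qquad\Big(1-\frac{z^2}{2sp\,t}\Big)e^{-z^2/4t}.
$$
Both are uniformly bounded and tend to $1$ as $z\downarrow0$. This proves part 1.

**Step 3: the limit.** Assume the regular case, and let $Z$ be a random vector with density $G_1$. By (8) and (9),
$$
P_tf(x)=-\tfrac12t^{p/2}\,\mathbb E\big[\Phi'(a\cdot Z)\,HZ\cdot Z\big]+o(t^{p/2}).
$$
If $a\neq0$, choose coordinates with $a=|a|e_1$. The off-diagonal terms vanish by symmetry, and $\mathbb E[\Phi'(Z_1)Z_1^2]=(p-1)\kappa$. For $j\ge2$, Gaussian integration by parts gives
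$$
\mathbb E[\Phi'(Z_1)Z_j^2]=2\,\mathbb E\,\Phi'(Z_1)=\mathbb E[Z_1\Phi(Z_1)]=\kappa .
$$
So the expectation equals $\kappa\Delta_pu(x)$. This is also clear when $a=0$ and $p\ge2$. Therefore $R(t)=o(t^{p/2})$, and part 1 can be rewritten as
$$
L_su(x)=-b(s)\Delta_pu(x)+c_s\int_0^\infty R(t)\frac{dt}{t^{1+sp/2}}. \tag{10}
$$
Fix $\delta\in(0,1)$. The contribution of $t>\delta$ to the last term tends to $0$, because $c_s\to0$. The contribution of $t<\delta$ is at most $\frac{2b(s)}\kappa\sup_{t<\delta}t^{-p/2}|R(t)|$ in absolute value. Letting $s\uparrow1$ and then $\delta\downarrow0$ proves the limit.

For bounded $u\in C^2$, the modulus $\eta$ and all constants above are uniform on compact sets, provided $|a|$ stays away from $0$ when $p<2$. This proves part 2.

**Step 4: rate and sharpness.** If $\eta(\rho)=O(\rho^\alpha)$, then (8) and (9) give $R(t)=O(t^{(p+\sigma)/2})$ with $\sigma=\min(\alpha,\gamma)$. The right side of (10) is then holomorphic for $s_0<\operatorname{Re}s<1+\sigma/p$. Its Taylor expansion at $s=1$ is the formula in part 3.

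Adding to $u$ a nonzero nonnegative bump function supported away from $x$ preserves $\Delta_pu(x)$ and strictly decreases $\int_0^\infty R(t)t^{-1-p/2}dt$. So the coefficient of $1-s$ is in general nonzero.

For part 4, we have $f(\exp_xv)\le-c|v|^{2p-2}$ for small $v$. Integrating Lemma 1(b) over $|v|^2\le t\le2|v|^2$ gives $K_s(x,\exp_xv)\ge c|v|^{-n-sp}$ for small $v$. Since $sp\ge2p-2$, the integral diverges to $-\infty$. ∎

## 4. The lower bound for the energies

In this section $M$ is arbitrary and $p>1$. Put $\varepsilon=p(1-s)/2$. Tonelli's theorem and $P_t1\le1$ give
$$
E_s(u)=\frac{b(s)}\kappa\int_0^\infty Q_t(u)\,\varepsilon t^{\varepsilon-1}dt,\qquad Q_t(u)\le2^pt^{-p/2}\|u\|_p^p. \tag{11}
$$
The measure $\varepsilon t^{\varepsilon-1}dt$ gives mass $\delta^\varepsilon$ to $(0,\delta)$. For fixed $\delta>0$ and $u\in L^p$, the part of the integral over $t>\delta$ tends to $0$ as $s\uparrow1$. Hence
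$$
\limsup_{s\uparrow1}E_s(u)\le\kappa^{-1}\limsup_{t\downarrow0}Q_t(u). \tag{12}
$$

**Lemma 2.** *Let $u_k\rightharpoonup u$ weakly in $L^p$, $t_k\to0^+$ and $s_k\to1^-$. Then*
$$
\liminf_k Q_{t_k}(u_k)\ge\kappa E_1(u),\qquad \liminf_k E_{s_k}(u_k)\ge E_1(u).
$$

*Proof.* For the first inequality we may assume that $Q_{t_k}(u_k)$ has a finite limit. Fix a relatively compact open set $\Omega$ and $\Lambda>0$. Equip
$$
\mathcal O=\{(x,v)\in TM:x\in\Omega,\ |v|<\Lambda\}
$$
with the Liouville measure $dv\,dx$. Put $\tau_k=\sqrt{t_k}$ and, for large $k$,
$$
W_k(x,v)=\frac{u_k(\exp_x\tau_kv)-u_k(x)}{\tau_k}.
$$
Lemma 1(b) gives
$$
Q_{t_k}(u_k)\ge(1-o(1))\int_{\mathcal O}|W_k|^p\,G_1(v)\,dv\,dx .
$$
So along a subsequence $W_k\rightharpoonup W$ in $L^p(\mathcal O)$.

Let $\phi_\tau$ be the local geodesic flow and $V$ its generator. The flow preserves the Liouville measure, so for $\psi\in C_c^\infty(\mathcal O)$,
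$$
\int W_k\psi=\int u_k(x)\,\frac{\psi\circ\phi_{-\tau_k}-\psi}{\tau_k}\longrightarrow-\int u(x)\,V\psi .
$$
In local coordinates this says that $W=\sum_iv^i\partial_iu(x)$ as distributions. Integrating in $v$ against test functions $\chi$ with $\int v^i\chi(v)\,dv=\delta_{ij}$ shows that $\partial_ju\in L^p_{\rm loc}(\Omega)$. Thus $W=\nabla u\cdot v$ almost everywhere. By weak lower semicontinuity,
$$
\lim_kQ_{t_k}(u_k)\ge\int_\Omega\int_{|v|<\Lambda}|\nabla u(x)\cdot v|^pG_1(v)\,dv\,dx .
$$
Let $\Lambda\to\infty$ and $\Omega\uparrow M$ to obtain the first inequality.

For the second, let $\varepsilon_k=p(1-s_k)/2$. By (11) there is $t_k\in(0,\varepsilon_k)$ with
$$
\kappa^{-1}b(s_k)\,\varepsilon_k^{\varepsilon_k}\,Q_{t_k}(u_k)\le E_{s_k}(u_k).
$$
Since $b(s_k)\varepsilon_k^{\varepsilon_k}\to1$, the first inequality applies. ∎

## 5. Proof of Theorem B

### Part 1

We use Zakai's inequality [Z]. If $\beta$ is a standard real Brownian motion, $\theta$ is bounded and progressively measurable, and $p\ge2$, then
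$$
\Big\|\int_0^t\theta_r\,d\beta_r\Big\|_{p}^2\le(p-1)\int_0^t\|\theta_r\|_p^2\,dr. \tag{13}
$$
To see this, let $m(t)$ be the $p$-th absolute moment of the integral. Itô's formula and Hölder's inequality give $m'\le\frac{p(p-1)}2m^{1-2/p}\|\theta_t\|_p^2$. Integrate the resulting bound on $((m+\delta)^{2/p})'$ and let $\delta\downarrow0$.

Both sides of (4) and (5) are continuous on $W^{1,p}$. Smooth functions are dense in $W^{1,p}$ on any manifold, by the Meyers–Serrin partition of unity argument. So we may assume $u\in C^\infty\cap W^{1,p}$.

Let $(X_r,\mathbb P_x)$ be the diffusion with generator $\Delta$. Let $\Omega$ be a smooth relatively compact domain with exit time $\tau$. If $M$ is compact, take $\Omega=M$. For $x\in\Omega$, Itô's formula shows that
$$
\mathcal M_t=u(X_{t\wedge\tau})-u(X_0)-\int_0^{t\wedge\tau}\Delta u(X_r)\,dr
$$
is a continuous $\mathbb P_x$-martingale. Its quadratic variation is $2\int_0^t\sigma_r^2\,dr$, where $\sigma_r=|\nabla u|(X_r)\mathbf 1_{\{r<\tau\}}$ is bounded.

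**Time reversal.** Fix $t$ and consider the finite measure $\int_\Omega\mathbb P_x(\,\cdot\,\cap\{t<\tau\})\,dx$ on $C([0,t];\Omega)$. At times $0=t_0<\dots<t_k=t$ its marginal has density
$$
\prod_{i=1}^kh^\Omega_{t_i-t_{i-1}}(x_{i-1},x_i).
$$
By symmetry of $h^\Omega$, the measure is invariant under the reversal $\mathcal R:(X_r)\mapsto(X_{t-r})$. The integral $\int_0^t\Delta u(X_r)\,dr$ is unchanged by $\mathcal R$, so on this path space
$$
u(X_t)-u(X_0)=\tfrac12(\mathcal M_t-\mathcal M_t\circ\mathcal R).
$$
Minkowski's inequality yields
$$
\iint_{\Omega\times\Omega}|u(x)-u(y)|^ph_t^\Omega(x,y)\,dx\,dy\le\int_\Omega\mathbb E_x|\mathcal M_t|^p\,dx. \tag{14}
$$

**Freezing the integrand.** Fix $x\in\Omega$. On an enlarged probability space, $\mathcal M_t=\sqrt2\int_0^t\sigma_r\,d\beta_r$ for a standard Brownian motion $\beta$ [KS, Theorem 3.4.2]. For any constant $\lambda\ge0$,
$$
\mathcal M_t=\sqrt2\,\lambda\beta_t+\sqrt2\int_0^t(\sigma_r-\lambda)\,d\beta_r .
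$$
By (13) and Jensen's inequality,
$$
t^{-1/2}\big(\mathbb E_x|\mathcal M_t|^p\big)^{1/p}\le\kappa^{1/p}\lambda+\sqrt{2(p-1)}\Big(\frac1t\int_0^t\mathbb E_x|\sigma_r-\lambda|^p\,dr\Big)^{1/p}. \tag{15}
$$

First take $\lambda=0$. We have $\int_\Omega\mathbb E_x\sigma_r^p\,dx=\int_\Omega P_r^\Omega(|\nabla u|^p)\le\|\nabla u\|_p^p$. Combining (14) and (15) and letting $\Omega\uparrow M$ gives (4).

Next take $\lambda=|\nabla u(x)|$. For $A,B\ge0$ and $p\ge2$ we have $|A-B|^p\le|A^{p/2}-B^{p/2}|^2$. Hence, for $r\le t$,
$$
\begin{aligned}
\int_\Omega\mathbb E_x\big|\sigma_r-|\nabla u(x)|\big|^p\,dx
&\le\int_\Omega\mathbb E_x\big|w(X_r)\mathbf 1_{\{r<\tau\}}-w(x)\big|^2dx\\
&\le2\|w\|_2^2-2\langle P_r^\Omega w,w\rangle\\
&\le2\|w\|_2^2-2\langle P_t^\Omega w,w\rangle .
\end{aligned}
$$
The last step uses the spectral theorem. Take the $L^p(\Omega)$ norm in (15), use (14), and let $\Omega\uparrow M$. Monotone convergence gives (5).

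### Part 2

For $u\in W^{1,p}$ we have $w\in L^2$, so $P_tw\to w$ in $L^2$. Thus (5) gives $\limsup_{t\downarrow0}Q_t(u)\le\kappa E_1(u)$. This inequality is trivial for $u\in L^p\setminus W^{1,p}$. Lemma 2 and (12) now give both limits.

### Part 3

By (4) and (11),
$$
E_s(\varphi)\le C\|\varphi\|_{W^{1,p}}^p\qquad\text{for all }\varphi\in W^{1,p},\ 0<s<1. \tag{16}
$$
Hölder's inequality then shows that $L_su\in(W^{1,p})^*$.

Let $s_k\to1^-$ and $\|\varphi_k\|_{W^{1,p}}\le1$. It suffices to show that $\langle L_{s_k}u+\Delta_pu,\varphi_k\rangle\to0$ along a subsequence. By reflexivity we may assume $\varphi_k\rightharpoonup\varphi$ in $W^{1,p}$.

Put $q=\min(2,p)$. For real $A,B$ and $0<\lambda\le1$,
$$
|A+\lambda B|^p\le|A|^p+p\lambda\Phi(A)B+C\lambda^q(|A|^p+|B|^p).
$$
Integrating against $\frac12K_{s_k}$ and using (16), we get
$$
p\lambda\langle L_{s_k}u,\varphi_k\rangle\ge E_{s_k}(u+\lambda\varphi_k)-E_{s_k}(u)-C_u\lambda^q.
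$$
By Lemma 2, part 2 and convexity, the lower limit of the right side is at least
$$
E_1(u+\lambda\varphi)-E_1(u)-C_u\lambda^q\ \ge\ p\lambda\langle-\Delta_pu,\varphi\rangle-C_u\lambda^q .
$$
Divide by $p\lambda$ and let $\lambda\downarrow0$. Repeating the argument with $-\varphi_k$ shows that $\langle L_{s_k}u,\varphi_k\rangle\to\langle-\Delta_pu,\varphi\rangle$. Since $\langle-\Delta_pu,\varphi_k\rangle$ has the same limit, part 3 follows.

Finally, let $1<p<2$ and let $M$ be complete with Ricci curvature bounded below. Then (1) holds by [BPP, Theorem 1.1], so $E_s(u)\to E_1(u)$ by (12) and Lemma 2. The continuous seminorms $Q_t^{1/p}$, $0<t\le1$, are pointwise bounded on $W^{1,p}$. The uniform boundedness principle and (11) give (16). The preceding argument then applies unchanged. ∎

## 6. Proof of Theorem C

The manifold has a sequence of very short necks. A jump across a neck costs almost no $p$-energy when $p<2$, yet heat crosses the neck quickly.

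**The metric.** For integers $j\ge2$ put
$$
\ell_j=2^{-j^2},\qquad\delta_j=2^{-j^3},\qquad m_j=2^{-j}/\ell_j,\qquad I_j=[j-2\ell_j,\,j+2\ell_j].
$$
The intervals $I_j$ are disjoint, and $2\delta_j\le\ell_j$. Choose a smooth function $m:(0,\infty)\to(0,\infty)$, equal to $r^{n-1}$ near $0$, such that

- $m=m_j\delta_j/\ell_j$ for $|r-j|\le\delta_j$;
- $m_j\delta_j/\ell_j\le m\le m_j$ for $\delta_j\le|r-j|\le2\delta_j$;
- $m=m_j$ for $2\delta_j\le|r-j|\le2\ell_j$.

Then
$$
\int_{I_j}m\,dr\le4\cdot2^{-j},\qquad\int_{I_j}\frac{dr}m\le\frac{8\ell_j}{m_j}. \tag{17}
$$
By the first bound, we can choose $m$ between the intervals so that $\int_0^\infty m\,dr<\infty$.

Give $\mathbb R^n$ the metric $dr^2+m(r)^{2/(n-1)}d\omega^2$. It is smooth and complete, and its volume element is $m(r)\,dr\,d\omega$. The volume is finite. By completeness, the constant $1$ lies in the form domain of $\Delta$, with zero energy. Hence $P_t1=1$.

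**The function.** Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,-1]$ and $\chi=0$ on $[1,\infty)$. Set
$$
u=\sum_{j\ge2}2^{-j}\chi\Big(\frac{r-j}{\delta_j}\Big).
$$
Then $u$ is smooth, $0<u\le\frac12$, and $u\to0$ at infinity. For $p<2$,
$$
\int|\nabla u|^p\le C\sum_j\delta_j^{1-p}\,\frac{m_j\delta_j}{\ell_j}\le C\sum_j2^{-(2-p)j^3+2j^2}<\infty .
$$
So $u\in W^{1,p}$.

**The nonlocal energy.** Fix $t>0$ and let $\psi=(1-t\Delta)^{-1}u$, which is smooth by elliptic regularity. We use $|u(x)-u(y)|\le1$, then $P_t1=1$, and then the spectral theorem with $1-e^{-\lambda}\ge\lambda/(1+\lambda)$. This gives
$$
\begin{aligned}
t^{p/2}Q_t(u)&\ge\iint|u(x)-u(y)|^2h_t(x,y)\,dx\,dy=2\langle u-P_tu,u\rangle\\
&\ge2\big(\|u-\psi\|_2^2+t\|\nabla\psi\|_2^2\big).
\end{aligned}\tag{18}
$$

Fix a direction $\omega$ and suppress it from the notation. For $\rho\in[\ell_j,2\ell_j]$ we have $u(j-\rho)-u(j+\rho)=2^{-j}$. The triangle inequality, Cauchy–Schwarz and (17) give
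$$
4^{-j}\le3|u-\psi|^2(j-\rho)+3|u-\psi|^2(j+\rho)+\frac{24\ell_j}{m_j}\int_{I_j}|\partial_r\psi|^2m\,dr .
$$
Multiply by $m_j$ and integrate over $\rho\in[\ell_j,2\ell_j]$. Since $m(j\pm\rho)=m_j$ and $m_j\ell_j=2^{-j}$,
$$
8^{-j}\le3\int_{I_j}|u-\psi|^2m\,dr+24\,\ell_j^2\int_{I_j}|\partial_r\psi|^2m\,dr .
$$
Integrating in $\omega$ and using (18), we find $c=c(n)>0$ such that
$$
t^{p/2}Q_t(u)\ge c\,8^{-j}\qquad\text{whenever }t\ge\ell_j^2=4^{-j^2}.
$$
Choosing the least admissible $j$ gives
$$
t^{p/2}Q_t(u)\ge c'\exp\big(-C\sqrt{\log(1/t)}\big),\qquad0<t\le1 .
$$
The right side decays more slowly than every positive power of $t$. Hence $Q_t(u)\to\infty$, and (11) gives $E_s(u)=\infty$ for every $s\in(0,1)$.

**The operator.** By Lemma 1, $\int\min(1,d(x,y))^pK_s(x,y)\,dy$ is locally bounded in $x$. Since $u$ is bounded and smooth, $\langle L_su,\varphi\rangle$ converges absolutely for $\varphi\in C_c^\infty$ and defines a distribution.

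Choose smooth functions $\zeta_k$ that vanish near $0$, with $0\le\zeta_k'\le1$ and $\zeta_k(r)\to r$. Then $\varphi_k=\zeta_k(u)$ lies in $C_c^\infty$, and $\|\varphi_k\|_{W^{1,p}}\le\|u\|_{W^{1,p}}$. The integrand of $\langle L_su,\varphi_k\rangle$ is nonnegative, so Fatou's lemma gives
$$
\liminf_k\langle L_su,\varphi_k\rangle\ge E_s(u)=\infty .
$$
Thus $L_su$ is unbounded with respect to the $W^{1,p}$ norm. ∎

## 7. Proof of Theorem D

Let $s_k\to1^-$. Mosco convergence consists of two statements. The first is the weak lower bound, which is Lemma 2. The second is that each $u\in W^{1,p}$ has a recovery sequence $u_k\to u$ in $L^p$ with $E_{s_k}(u_k)\to E_1(u)$. For $p\ge2$, Theorem B allows $u_k=u$.

Let $p<2$, and first let $u\in C_c^\infty$. Choose a compact neighbourhood $D$ of $\operatorname{supp}u$, and $r\le r_0$ so small that $D$ contains the $r$-neighbourhood of $\operatorname{supp}u$. A pair $(x,y)$ contributes to $Q_t(u)$ only if one of its points lies in $\operatorname{supp}u$. So, by symmetry and Lemma 1(a), the pairs with $d(x,y)\ge r$ contribute $o(1)$.

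For the remaining pairs, $x\in D$. Lemma 1(b) and the expansion $u(\exp_xv)-u(x)=\nabla u(x)\cdot v+O(|v|^2)$ show that their contribution tends to $\kappa E_1(u)$. Hence $E_s(u)\to E_1(u)$, by (12) and Lemma 2. On a complete manifold $C_c^\infty$ is dense in $W^{1,p}$, so a diagonal argument gives a recovery sequence for every $u\in W^{1,p}$.

For $0<s\le1$, the variational solution $u_s$ is by definition the minimizer on $L^p$ of
$$
\mathcal J_s(u)=\tfrac1p\big(E_s(u)+\|u\|_p^p\big)-\int gu .
$$
It exists and is unique, because $\mathcal J_s$ is strictly convex, coercive and lower semicontinuous. Since $\mathcal J_s(u_s)\le0$, the family $(u_s)$ is bounded in $L^p$.

Lemma 2 and a recovery sequence for $u_1$ show that every weak limit point of $(u_s)$ as $s\uparrow1$ minimizes $\mathcal J_1$, and that the minimum values converge. Thus $u_s\rightharpoonup u_1$ and
$$
E_s(u_s)+\|u_s\|_p^p\to E_1(u_1)+\|u_1\|_p^p .
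$$
The lower limit of each summand is at least the corresponding term on the right, so each converges separately. Uniform convexity of $L^p$ gives $u_s\to u_1$ in norm. ∎
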